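\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bR}{\underline{\mathbf{R}}}
\newcommand{\M}[1]{M_{\langle #1\rangle}}
\newcommand{\sM}{sM_{\langle n\rangle}}
\newcommand{\sMS}{sM^{S}_{\langle n\rangle}}
\newcommand{\sMSo}{sM^{S,0}_{\langle n\rangle}}
\newcommand{\sMZ}{sM^{Z}_{\langle n\rangle}}
\newcommand{\ot}{\otimes}

\title[Cubic forms and the exponent of matrix multiplication]
{Cubic forms and the exponent of matrix multiplication: a proof by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chiantini, Hauenstein, Ikenmeyer, Landsberg and Ottaviani gave sixteen formulas for the exponent $\omega$ of matrix multiplication, by applying four notions of rank to $\tr(A^3)$ and three of its restrictions. We derive all sixteen from one pair of inequalities. The only result quoted is Strassen's description of $\omega$ by tensor rank. A dimension count replaces both Bini's theorem and the algebraic geometry needed to apply that theorem to arbitrary limits.
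\end{abstract}

\maketitle

\section{Introduction}

Let $\omega$ be the \emph{exponent of matrix multiplication}, the infimum of those $\tau$ for which $O(n^\tau)$ arithmetic operations suffice to form the product of two complex $n\times n$ matrices. One has $\omega\ge2$, and a recent preprint \cite{OpenAI} gives $\omega\le 9/4$. No estimate for $\omega$ is used in this note.

The \emph{rank} $\R(t)$ of a tensor $t$ with three factors is the least number of terms $u\ot v\ot w$ with sum $t$. Its \emph{border rank} $\bR(t)$ is the least $r$ for which some sequence of tensors of rank at most $r$ converges to $t$. Write $a_{ij}$ for the coordinates on the space $\Mat_n$ of complex $n\times n$ matrices. The trilinear form $\tr(ABC)$ is the \emph{matrix multiplication tensor}
\[
\M{n}=\sum_{i,j,k=1}^n a_{ij}\ot a_{jk}\ot a_{ki}.
\]
Strassen's formula (see \cite[Props.~15.1 and 15.5]{BCS}), often taken as the definition of $\omega$, is
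\begin{equation}\label{eq:strassen}
\omega=\liminf_n\,[\log_n\R(\M{n})].
\end{equation}

A cubic form $f$ is identified with the unique symmetric trilinear form whose value at $(A,A,A)$ is $f(A)$. Besides $\R(f)$ and $\bR(f)$, it has a \emph{Waring rank} $\R_s(f)$ and a \emph{Waring border rank} $\bR_s(f)$, defined in the same way with cubes $\ell^3=\ell\ot\ell\ot\ell$ of linear forms as the terms. From the definitions,
\begin{equation}\label{eq:order}
\bR(f)\le\rho(f)\le\R_s(f)\qquad\text{for each }\rho\in\{\R,\bR,\R_s,\bR_s\}.
\end{equation}

Chiantini, Hauenstein, Ikenmeyer, Landsberg and Ottaviani \cite{CHILO} considered the cubic $\tr(A^3)$ on four spaces:
\begin{itemize}
\item $\sM$, on all of $\Mat_n$;
\item $\sMS$, on the symmetric matrices;
\item $\sMSo$, on the symmetric matrices of trace zero;
\item $\sMZ$, on the space $Z_n$ of symmetric matrices with zero diagonal.
\end{itemize}
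Our purpose is to give a simpler proof of their main theorem.

\begin{thm}[{\cite[Thm.~1.1]{CHILO}}]\label{thm:main}
Let $f_n$ be any of the families $\sM$, $\sMS$, $\sMSo$, $\sMZ$, and let $\rho$ be any of $\R$, $\bR$, $\R_s$, $\bR_s$. Then
\[
\omega=\liminf_n\,[\log_n\rho(f_n)].
\]
\end{thm}

It is enough to bound the largest of the four ranks from above and the smallest from below.

\begin{prop}\label{prop:main}
Let $n\ge6$, and let $f$ be the restriction of $\tr(A^3)$ to a linear space $U$ with $Z_n\subseteq U\subseteq\Mat_n$. Then
\begin{align}
\R_s(f)&\le4\,\R(\M{n}),\label{eq:upper}\\
\bR(f)&\ge\lfloor n/3\rfloor^{\omega}.\label{eq:lower}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All four spaces contain $Z_n$, so \eqref{eq:order} and the proposition give
\[
\lfloor n/3\rfloor^{\omega}\le\rho(f_n)\le4\,\R(\M{n})\qquad(n\ge6).
\]
Take $\log_n$ and use \eqref{eq:strassen}, noting that $\log_n\lfloor n/3\rfloor\to1$ and $\log_n4\to0$.
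\end{proof}

We prove \eqref{eq:upper} in \S\ref{sec:upper} and \eqref{eq:lower} in \S\ref{sec:lower}.

\subsection{Earlier proofs}

The proof in \cite{CHILO} goes family by family. It recovers $\tr(ABC)$ by cubing one $3n\times3n$ block matrix for $\sM$ and another for $\sMS$ and $\sMSo$, and it omits the case of $\sMZ$ as similar. The opposite comparison comes from a symmetrization lemma. Both comparisons are then extended to limits, and the eight border rank formulas are deduced from Bini's theorem \cite{Bini} that \eqref{eq:strassen} holds with $\bR$ in place of $\R$. Ottaviani and Reichenbach \cite{OR} give a detailed account for $\sM$ along the same lines.

That argument is already short, but its last step rests on two substantial results. Bini's interpolation method treats approximations that depend polynomially on a parameter. To apply it to an arbitrary limit one needs Alder's theorem \cite{Alder} (see \cite[Ch.~20]{BCS}), which uses algebraic curves to produce such an approximation. The proof below needs neither curves nor interpolation. It also has no separate cases, computes no block matrix products, and needs symmetrization only for exact rank.

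The ingredients have known sources. The bound \eqref{eq:upper}, with its proof, is the exact rank half of the symmetrization lemma \cite[Lemma~1.2]{CHILO}. The three sets of vertices in \S\ref{sec:lower} express the familiar link between triangles and matrix products, and correspond to the blocks of the symmetric matrix in \cite[\S3]{CHILO}. The use of the linear span of Kronecker powers comes from Kaski and Micha\l ek \cite{KM} and from Christandl, Hoeberechts, Nieuwboer, Vrana and Zuiddam \cite[Thm.~2.2 and Lemma~2.3]{CHNVZ}. Only the opening step of the latter argument is needed here. The contribution of this note is to combine these ideas into a single elementary proof, in which each is proved in full.

\subsection*{Notation and conventions}
All vector spaces are complex and finite-dimensional. Once bases are chosen, a tensor $t$ is an array $(t_{\alpha,\beta,\gamma})$. Its \emph{Kronecker power} $t^{\boxtimes q}$ is the array indexed by three $q$-tuples, with entries
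\[
t_{\alpha_1,\beta_1,\gamma_1}\cdots t_{\alpha_q,\beta_q,\gamma_q}.
\]
Expanding the $q$-th power of a decomposition gives $\R(t^{\boxtimes q})\le\R(t)^q$. Reading a $q$-tuple of row or column indices as one index gives $\M{m}^{\boxtimes q}=\M{m^q}$.

\section{The polynomial $\sM$ and the upper bound}\label{sec:upper}

\begin{proof}[Proof of \eqref{eq:upper}]
Write $\M{n}=\sum_{p=1}^r u_p\ot v_p\ot w_p$ with $r=\R(\M{n})$. Evaluating at $(A,A,A)$ gives $f=\sum_{p=1}^r u_pv_pw_p$ on $U$. Each term is a sum of four cubes, because
\[
24\,uvw=(u+v+w)^3+(u-v-w)^3+(v-u-w)^3+(w-u-v)^3
\]
and a complex scalar can be absorbed into a cube.
\end{proof}

\section{The polynomial $\sMZ$ and the lower bound}\label{sec:lower}

\begin{proof}[Proof of \eqref{eq:lower}]
Put $m=\lfloor n/3\rfloor\ge2$ and $r=\bR(f)$.

\emph{Step 1: $\M{m}$ is a subarray of $\sMZ$.}
The coordinates $a_{ij}=a_{ji}$ on $Z_n$ are indexed by the edges of the complete graph on $n$ vertices, and $f$ restricts on $Z_n$ to
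\[
\sMZ=\sum_{i<j<k}6\,a_{ij}a_{jk}a_{ki}.
\]
As a tensor, $6xyz$ is the sum of the six orderings of $x\ot y\ot z$. So the entry of $\sMZ$ at three edges is $1$ if they form a triangle, and $0$ otherwise.

Choose disjoint sets $I,J,K$ of $m$ vertices each. Keep only the edges between $I$ and $J$ in the first factor, between $J$ and $K$ in the second, and between $K$ and $I$ in the third. A triangle made of three such edges has one vertex in each set, so what remains is
\[
\sum_{i\in I,\ j\in J,\ k\in K}a_{ij}\ot a_{jk}\ot a_{ki}=\M{m}.
\]
Restricting to $Z_n$ and discarding coordinates are linear maps on the factors. They preserve limits and do not increase rank. Hence $\M{m}$ is a limit of elements of
\[
\Sigma=\{t\in(\C^{m^2})^{\ot3}:\R(t)\le r\}.
\]

\emph{Step 2: a dimension count removes the limit.}
For $q\ge1$, let $W$ be the linear span of $\{t^{\boxtimes q}:t\in\Sigma\}$. Each entry of $t^{\boxtimes q}$ is a monomial $\mu(t)$ of degree $q$ in the $m^6$ entries of $t$. Thus $t^{\boxtimes q}=\sum_\mu\mu(t)\,T_\mu$ for tensors $T_\mu$ independent of $t$, and counting monomials gives $\dim W\le(q+1)^{m^6}$.

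The linear space $W$ is closed and $t\mapsto t^{\boxtimes q}$ is continuous, so $W$ contains $\M{m}^{\boxtimes q}=\M{m^q}$. Expand this tensor in a basis of $W$ chosen from the spanning set. Each basis element has rank at most $r^q$, so
\[
\R(\M{m^q})\le(q+1)^{m^6}\,r^q.
\]
Keeping $m$ fixed and using \eqref{eq:strassen}, we obtain
\[
\omega\le\liminf_q\frac{\log_m\R(\M{m^q})}{q}\le\log_m r,
\]
that is, $r\ge m^\omega$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}
Step 2, applied with $r=\bR(\M{m})$, proves Bini's theorem in the form $m^\omega\le\bR(\M{m})$ for arbitrary limits. A reader who prefers to quote that inequality may stop after Step 1. Some argument of this strength is unavoidable. As a tensor, $\sM$ is $\frac12[\tr(ABC)+\tr(BAC)]$, so $\bR(\sM)\le2\,\bR(\M{n})$, and Theorem~\ref{thm:main} together with \eqref{eq:strassen} implies Bini's theorem.
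\end{rem}

\begin{rem}
Each lower limit in Theorem~\ref{thm:main} is a limit. For $m\ge2$, padding with zeros and taking Kronecker powers gives $\R(\M{n})\le\R(\M{m})^{\lceil\log_mn\rceil}$. Hence
\[
\limsup_n\,[\log_n\R(\M{n})]\le\inf_{m\ge2}\,[\log_m\R(\M{m})]\le\omega,
\]
and both bounds in Proposition~\ref{prop:main} are $n^{\omega+o(1)}$.
\end{rem}

\end{document}
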